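\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pq}{\frac{\mathbf{p}}{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title{Dimension-Free Rational Approximation on Spheres}
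\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Merrill proved a Dirichlet theorem for rational points of the unit sphere $S^n$, in the supremum norm, with a constant depending on $n$. The best published estimate known to us for this constant is $n^{(1/2+o(1))n}$. We prove their theorem, including its uniform version, with an absolute constant. Together with a construction of badly approximable points, this determines the optimal constant up to an absolute factor for every symmetric norm in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Throughout, $\|\cdot\|$ is the supremum norm and $|\cdot|$ is the Euclidean norm. Rational points of the unit sphere $S^n\subset\R^{n+1}$ are written $\pq$, with $\p\in\Z^{n+1}$ and $q\ge1$.

In the supremum norm, Dirichlet's classical theorem on simultaneous approximation has the same constant, namely $1$, in all dimensions. Its analogue on the sphere is due to Kleinbock and Merrill \cite[Theorems 1.1 and 4.1]{KM}: there is a number $C_n$ such that for all $\alpha\in S^n$ and $N>1$, some $\pq\in S^n$ satisfies
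\[
q\le N,\qquad \Big\|\alpha-\pq\Big\|<\frac{C_n}{\sqrt{qN}}\le\frac{C_n}{q}.
\]
Other quadrics are treated in \cite{FKMS}.

The constant $C_n$ was obtained by compactness, and the problem of estimating it is raised in \cite[\S4.1]{KM}. The first explicit value for all $n$ is due to Moshchevitin, see \cite{Mo}. It was improved by Gaudron \cite[Theorem 1.1]{G}. With $\gamma_{n+1}$ denoting Hermite's constant, he obtains for $N\ge(2\gamma_{n+1})^{(n+1)/2}$ a point with $q\le N$ and
\begin{equation}\label{gaudron}
\Big|\alpha-\pq\Big|^2\le\frac{\sqrt8\,(2\gamma_{n+1})^{n+1}}{qN}.
\end{equation}
This gives $C_n\le n^{(1/2+o(1))n}$, and we know of no better published bound. Our aim is to remove the dependence on $n$ altogether.

\subsection{Statement of results}

\begin{Thm}\label{main}
There is an absolute constant $C$ such that, for every $n\ge1$ and every $\alpha\in S^n\smallsetminus\Q^{n+1}$, infinitely many rational points $\pq\in S^n$ satisfy
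\[
\Big\|\alpha-\pq\Big\|<\frac Cq.
\]
\end{Thm}

This follows on letting $N\to\infty$ in the uniform statement below.

\begin{Thm}\label{uniform}
There is an effectively computable absolute constant $C$ such that, for every $n\ge1$, $\alpha\in S^n$ and $N\ge1$, some rational point $\pq\in S^n$ satisfies
\[
q\le N,\qquad \Big\|\alpha-\pq\Big\|<\frac{C}{\sqrt{qN}}.
\]
For all sufficiently large $n$ one may take $C=3\cdot10^6$.
\end{Thm}

Thus every coordinate of $q\alpha-\p$ can be kept bounded. In the other direction, even the average size of these coordinates cannot in general be brought below an absolute constant.

\begin{Thm}\label{lower}
For every $n\ge1$ there is $\alpha\in S^n\smallsetminus\Q^{n+1}$ such that all but finitely many rational points $\pq\in S^n$ satisfy
\[
\frac1{n+1}\sum_{i=1}^{n+1}\Big|\alpha_i-\frac{p_i}q\Big|>\frac{2^{-25}}q.
\]
\end{Thm}

Call a norm $\|\cdot\|_*$ on $\R^{n+1}$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. With $\mathbf 1=(1,\dots,1)$, convexity gives
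\[
\frac{\|\mathbf 1\|_*}{n+1}\sum_i|x_i|\le\|\x\|_*\le\|\mathbf 1\|_*\,\|\x\|,
\]
so the theorems above have the following consequence.

\begin{Cor}\label{norms}
If distances are measured in a symmetric norm $\|\cdot\|_*$, the optimal constants for $S^n$ in Theorems \ref{main} and \ref{uniform} both lie between $2^{-25}\|\mathbf 1\|_*$ and $C\|\mathbf 1\|_*$. For the $\ell^r$ norm they have order $n^{1/r}$, uniformly in $1\le r\le\infty$.
\end{Cor}

In particular, no improvement of the Euclidean estimate \eqref{gaudron} could by itself give a value of $C_n$ of smaller order than $\sqrt n$.

As in \cite{KM}, we look for a vector on the light cone of a Lorentzian lattice $(\Lambda,Q)$, but now it has to lie in a prescribed box. We find it as a sum $u+u'$ with
\[
Q(u)=Q(u')=a,\qquad Q(u-u')=4a.
\]
Two tools are needed.

The first is a covering theorem with a dimension-free constant, which supplies many lattice points $u$ in the right region. It is a lattice counterpart of the Koml\'os conjecture, recently proved by Guo, Fang and Lu \cite{GFL}. From their work and from \cite{SV} we take the idea of using an almost translation-invariant density on the cube, and the choice of that density. Covering radii of lattices of the kind we need are studied in \cite{RS1, LRR}; we prove the required statement in full and claim no priority for it. The proof cuts down log canonical centres, as is done in work on Fujita's freeness conjecture from \cite{AS, Hel} onwards. It uses the basis type divisors of \cite{FO}, which also appear in recent work on that conjecture, and chooses bases adapted to two filtrations as in \cite{AZ}. For earlier links between adjoint linear systems and the geometry of numbers see \cite{AI}.

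The second tool says that a subset of an integral lattice which omits a given even squared distance has exponentially small density. This is a statement of Frankl--R\"odl type \cite{FR}. Its proof combines the Fourier approach to distance sets (compare \cite{Mag, OV}) with a counting theorem of Regev and Stephens-Davidowitz \cite{RS2}.

\subsection{Outline of the paper}
The lattice attached to $\alpha$ is introduced in \S\ref{corr}. The covering theorem is proved in \S\ref{cover}, and the result on distances in \S\ref{dist}; these two sections are independent of each other. Theorems \ref{uniform} and \ref{lower} are proved in \S\ref{proofs}. Constants implied by $\ll$ and $O(\cdot)$ are absolute and effective.

\section{Approximations and lattice vectors}\label{corr}

We use the correspondence of \cite[\S2]{KM}, in coordinates which retain the supremum norm. Fix $\alpha\in S^n$ and $\lambda>0$. Let $V_\alpha$ be the hyperplane $\alpha^\perp\times\R^2$ of $\R^{n+3}$, with the quadratic form
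\[
Q(\x,y,z)=|\x|^2-2yz
\]
and the associated bilinear form $B$, so that $B(u,u)=Q(u)$. Send $(\p,q)\in\Z^{n+2}$ to the point of $V_\alpha$ with
\[
\x=\p-\langle\p,\alpha\rangle\alpha,\qquad
y=\frac{q+\langle\p,\alpha\rangle}{2\lambda},\qquad
z=\lambda\big(q-\langle\p,\alpha\rangle\big),
\]
and let $\Lambda_{\alpha,\lambda}$ be the image of $\Z^{n+2}$. Then $Q(\x,y,z)=|\p|^2-q^2$. The lattice $\Lambda_{\alpha,\lambda}$ has covolume $1$ and is self-dual for $B$. We have
\begin{equation}\label{back}
q=\lambda y+\frac z{2\lambda},\qquad q\alpha-\p=\frac z\lambda\,\alpha-\x .
\end{equation}
A nonzero vector on which $Q$ vanishes is called \emph{isotropic}. An isotropic lattice vector with $q>0$ gives a point $\pq\in S^n$, and
\begin{equation}\label{euclid}
\Big|\alpha-\pq\Big|^2=\frac{2z}{\lambda q}.
\end{equation}
So a short isotropic vector yields a good approximation. The next lemma says what is gained when there is none.

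Call a lattice $\Lambda$ in a Euclidean space \emph{fine} if every nonzero subgroup of its dual $\Lambda^*$ has covolume at least $1$ in its own span.

\begin{Lemma}\label{fine}
If $\Lambda=\Lambda_{\alpha,\lambda}$ has no isotropic vector of Euclidean length less than $1$, then it is fine.
\end{Lemma}

\begin{proof}
We have $B(u,u')=\langle u,\sigma u'\rangle$ for the Euclidean isometry $\sigma(\x,y,z)=(\x,-z,-y)$. Hence $\Lambda^*=\sigma\Lambda$, and it suffices to consider subgroups $\Gamma\subset\Lambda$.

For any discrete subgroup of $V_\alpha$, the Gram determinant of $B$ is at most the squared covolume in absolute value, because $\sigma$ has operator norm $1$. If $B$ is nondegenerate on $\Gamma$, that determinant is a nonzero integer and we are done.

Otherwise the radical of $\Gamma$ is generated by an isotropic vector $u_0$, since $Q$ has signature $(n+1,1)$. Euclidean orthogonal projection along $u_0$ preserves $B$ on $\Gamma$. Its image $\Gamma'$ is integral and nondegenerate for $B$, so $\covol\Gamma=|u_0|\covol\Gamma'\ge1$.
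\end{proof}

\section{Covering by cubes}\label{cover}

\begin{Thm}\label{covering}
Let $\Lambda$ be a fine lattice in a Euclidean space $V$, and let $K\subset V$ be a convex body with $0$ in its interior. Let $\rho$ be a continuous log-concave probability density vanishing outside $K$. Suppose that for some $\ell>e$ and all nonzero subspaces $W\subset V$,
\begin{equation}\label{shadow}
\int_{W^\perp}\Big(\max_{y+W}\rho\Big)\,dy\le\ell^{-\dim W}.
\end{equation}
Then $\Lambda+K=V$.
\end{Thm}

Only the following case is used later.

\begin{Cor}\label{cube}
Let $V$ be a linear hyperplane in $\R^D$, $D\ge2$, and let $\Lambda$ be a fine lattice in $V$. Then $\Lambda+(V\cap[-5,5]^D)=V$.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{cube} assuming Theorem \ref{covering}]
Let $\phi(t)=\frac15\cos^2(\pi t/10)$ on $[-5,5]$, and $\phi=0$ elsewhere. Let $\rho=e^{-\Psi}$ be the probability density on $V$ proportional to $\prod_i\phi(x_i)$. We claim that for every set $I$ of indices
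\begin{equation}\label{sec}
\int_V\rho(x)\prod_{i\in I}\sec^2(\pi x_i/10)\,dx\le2^{\#I}.
\end{equation}
The function $\phi(t)\sec^2(\pi t/10)$ is twice the uniform density on $[-5,5]$. So it suffices to show that an integral $\int_V\prod_i\phi_i(x_i)$, in which each $\phi_i$ is $\phi$ or the uniform density, does not increase when one factor $\phi_i=\phi$ is made uniform.

If $a$ is a unit normal to $V$, this integral is the density at $0$ of $\sum a_jX_j$, where the $X_j$ are independent with densities $\phi_j$. When $|a_i|=1$ the assertion is $\phi(0)\ge\frac1{10}$. Otherwise the integral is $\int h(a_it)\phi_i(t)\,dt$, where $h$ is even and log-concave, hence non-increasing in $|t|$. On $[-5,5]$ the function $\phi-\frac1{10}$ has mean zero and is positive exactly for $|t|<\frac52$. This proves \eqref{sec}.

Put $J=\pi^2/25$, so that $(-\log\phi)''=\frac J2\sec^2(\pi t/10)$, and let $\dim W=k$. By the Cauchy--Binet formula, $\det(J\,\mathrm{Id}+\nabla_W^2\Psi)$ is a convex combination, with constant coefficients, of the products $\prod_{i\in I}\big(J+\frac J2\sec^2(\pi x_i/10)\big)$ with $\#I=k$. Hence \eqref{sec} gives
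\[
\int_V\rho\,\det(J\,\mathrm{Id}+\nabla_W^2\Psi)\le(2J)^k.
\]
On a fibre $y+W$ meeting the open cube, let $x_0$ minimize $\Psi$. The function $\Psi$ is convex and tends to infinity at the boundary. Therefore $x\mapsto\eta=J(x-x_0)+\nabla_W\Psi(x)$ maps the part of the fibre inside the open cube diffeomorphically onto $W$, and
\[
\Psi(x)-\Psi(x_0)\le\langle x-x_0,\nabla_W\Psi(x)\rangle\le|\eta|^2/(4J).
\]
Changing variables, we get
\[
\int_{y+W}\rho\,\det(J\,\mathrm{Id}+\nabla_W^2\Psi)\ge(4\pi J)^{k/2}\max_{y+W}\rho .
\]
Integration over $y$ yields \eqref{shadow} with $\ell=\sqrt{\pi/J}=5/\sqrt\pi>e$.
\end{proof}

The rest of the section proves Theorem \ref{covering}.

\subsection{Log canonical singularities}
Let $\cO=\CC[\Lambda]$ be the ring of Laurent polynomials with monomials $\chi^u$, $u\in\Lambda$, and let $T=\operatorname{Spec}\cO$ be the corresponding torus. Subvarieties are closed and irreducible, and $I_Y\subset\cO$ is the ideal of $Y$.

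A \emph{valuation} will mean $v=\operatorname{ord}_E$, where $E$ is a prime divisor on a smooth variety $T'$ proper and birational over $T$. Its \emph{centre} is the image of $E$ in $T$, and its log discrepancy is $A(v)=1+\operatorname{ord}_EK_{T'/T}$. For an ideal $\fa$ put $v(\fa)=\min_{f\in\fa}v(f)$, with $v(0)=\infty$.

For a formal product $\fA=\prod\fa_j^{c_j}$ of nonzero ideals, with $c_j\ge0$, put $v(\fA)=\sum c_jv(\fa_j)$. The product is \emph{lc} at a point $y$ if $v(\fA)\le A(v)$ whenever the centre of $v$ contains $y$. It is \emph{klt} at $y$ if these inequalities are strict. Both conditions are open in $y$ and can be tested on the prime divisors of one log resolution. The same definitions apply on any smooth variety, and effective divisors are identified with their ideals.

We use three standard facts.

\smallskip
\noindent\textbf{(A)} \emph{Let $\fA$ have rational exponents and let $\fb,\fc$ be nonzero ideals. If $\fA\cdot(\fb+\fc)^c$ is lc at $y$, then so is $\fA\cdot\fb^{c-t}\fc^{t}$ for some $t\in[0,c]$.}

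This follows from the summation formula for multiplier ideals \cite{T, JM},
\[
\cJ\big(\fA\cdot(\fb+\fc)^c\big)=\sum_{0\le t\le c}\cJ(\fA\cdot\fb^{c-t}\fc^t).
\]
After all exponents are multiplied by $1-\ve$, the left side is trivial at $y$, and hence so is one summand. Let $\ve\to0$ and take a limit point of the values of $t$.

\smallskip
\noindent\textbf{(B)} \emph{Consider all $r$-tuples of nonzero ideals generated by elements of a fixed finite-dimensional subspace of $\cO$. Log resolutions of these tuples can be chosen so that the vectors $(A(v),v(\fa_1),\dots,v(\fa_r))$, taken over all prime divisors on all the resolutions, form a finite set.}

Indeed, over a smooth irreducible parameter space take a log resolution of the universal ideals. By generic smoothness it restricts, over a dense open set of parameters, to log resolutions with the same multiplicities. Now use Noetherian induction.

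\smallskip
\noindent\textbf{(C)} \emph{Let $X$ be smooth and projective, and let $\fA=\prod\fa_j^{c_j}$ have rational exponents. Let $L_j$ and $H$ be divisors such that each $\fa_j\otimes\cO_X(L_j)$ is globally generated and $H-\sum c_jL_j$ is nef and big. If the set where $\fA$ is not klt has an isolated point, then $H^0(X,K_X+H)\ne0$.}

This is the usual consequence of Nadel's theorem \cite[\S9.4]{L}, by which $H^1(X,\cO_X(K_X+H)\otimes\cJ(\fA))=0$.

\subsection{Spaces of Laurent polynomials}
Fix $\ell'\in(e,\ell)$ and $\ve\in(0,1)$ with $(1-\ve)^2\ell>\ell'$. Choose finitely many nested convex bodies $K_j\subset K$, superlevel sets of $\rho$, and positive rationals $b_j$ such that
\[
\sum_jb_j1_{K_j}\le\rho,\qquad \sum_jb_j\vol K_j\ge1-\ve.
\]
Write $\pi_W$ for the orthogonal projection onto $W$. As the $K_j$ are nested, \eqref{shadow} gives
\begin{equation}\label{shadow2}
\sum_jb_j\vol(\pi_{W^\perp}K_j)\le\ell^{-\dim W}.
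\end{equation}
Let $m$ be an integer, sufficiently large in terms of the data chosen so far. Let $R\subset\cO$ be the span of the $\chi^u$ with $u\in\Lambda\cap mK$. Put $\Sigma_j=\Lambda\cap mK_j$, and for finite $P\subset\Lambda$ put
\[
\kappa(P)=\frac{\sum_jb_j\,\#(\Sigma_j+P)}{\sum_jb_j\,\#\Sigma_j}.
\]
The hypotheses on $\Lambda$ and $\rho$ enter only through the next lemma.

\begin{Lemma}\label{monomials}
For all large $m$ the following holds. For every subvariety $Z\subset T$ of dimension $k\ge1$ there is a nonempty finite set $P\subset\Lambda$ such that the $\chi^u$, $u\in P$, are linearly independent on $Z$, and $\kappa(P)\le(\ell'm)^{-k}\,\#P$.
\end{Lemma}

\begin{proof}
By compactness of the Grassmannians there is a finite set $\mathcal W$ of subspaces spanned by vectors of $\Lambda$ with the following property. For every nonzero subspace $W$, the map $\pi_W$ has Jacobian at least $1-\ve$ on some $W'\in\mathcal W$ of the same dimension.

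Given $Z$, choose $k$ monomials which are algebraically independent on it. The field they generate has a lexicographic Krull valuation with value group $\Z^k$, trivial on $\CC$. Extend it to the finite extension $\CC(Z)$. Evaluation on monomials gives a homomorphism $\Lambda\to\Q^k$ of rank $k$. Let $W$ be the orthogonal complement of its kernel. Monomials $\chi^u$ with distinct $\pi_Wu$ have distinct values, so they are linearly independent on $Z$. The lattice $\pi_W\Lambda$ is dual to $\Lambda^*\cap W$, and thus has covolume at most $1$.

Take $W'\in\mathcal W$ as above, and put $\Gamma=\Lambda\cap W'$ and $\Delta=\covol\Gamma$. The finite group $\pi_W\Lambda/\pi_W\Gamma$ has order at least $(1-\ve)\Delta$. Balls in a connected Cayley graph grow strictly until they exhaust it. So among the words of length at most $\lceil\Delta\rceil$ in a fixed basis of $\Lambda$ there is a set $F$ of at least $(1-\ve)\Delta$ elements with distinct images in this group. Only finitely many pairs $(W',F)$ can occur, whatever $m$ and $Z$ are.

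Let $P=F+P_0$, where $P_0$ is a large box in $\Gamma$. Then $\#P=\#F\,\#P_0$ and $\pi_W$ is injective on $P$. As $P_0$ grows, $\#(\Sigma_j+P)/\#P_0$ tends to the number of cosets of $\Gamma$ which meet $\Sigma_j+F$. The lattice $\pi_{W'^\perp}\Lambda$ has covolume $\covol(\Lambda)/\Delta$, so this number is at most
\[
(1+o(1))\,m^{\dim V-k}\vol(\pi_{W'^\perp}K_j)\,\Delta/\covol\Lambda
\]
as $m\to\infty$, uniformly in $Z$. Also $\#\Sigma_j\sim m^{\dim V}\vol(K_j)/\covol\Lambda$. By \eqref{shadow2}, for $P_0$ large enough,
\[
\kappa(P)/\#P\le(1+o(1))(1-\ve)^{-2}(\ell m)^{-k},
\]
which is less than $(\ell'm)^{-k}$ for large $m$.
\end{proof}

A \emph{block} is a pair $(Y,U)$, where $Y\subset T$ is a subvariety and $U\subset R$ is a nonzero subspace with $U\cap I_Y=0$. For finite $P\subset\Lambda$, let $P\cdot U$ be the span in $\CC[Y]$ of the functions $\chi^uf$ with $u\in P$ and $f\in U$.

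A \emph{system} is a finite family of blocks $(Y_i,U_i)$ with positive rational weights $c_i$. Its \emph{mass} is $\mu=\sum c_i\dim U_i$. It is \emph{tame} if
\begin{equation}\label{tame}
\sum_ic_i\dim(P\cdot U_i)\le\kappa(P)\,\mu\qquad\text{for all finite }P\subset\Lambda.
\end{equation}
We add systems by taking their union, and scale them by scaling the weights. Both operations preserve tameness.

\begin{Lemma}\label{fresh}
For every subvariety $Z\subset T$ there is a tame system $\cM_Z$ of positive mass, all of whose blocks have $Y=Z$.
\end{Lemma}

\begin{proof}
Fix a basis of $\Lambda$ and define derivations by $\partial_i\chi^u=u_i\chi^u$. They preserve $R$. Order multi-indices $\gamma$ by degree and then lexicographically, and let
\[
I_\gamma=\{f\in\cO:\ \partial^{\gamma'}f|_Z=0\text{ for all }\gamma'<\gamma\}.
\]
By the Leibniz rule $I_\gamma$ is an ideal, and the map $f\mapsto\partial^\gamma f|_Z$ is $\cO$-linear on it. The kernel of this map is the next ideal of the chain, and $\bigcap_\gamma I_\gamma=0$.

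For a finite-dimensional space $U\subset\cO$, let $U_\gamma\subset\CC[Z]$ be the image of $U\cap I_\gamma$. Then $\sum_\gamma\dim U_\gamma=\dim U$. Apply this to the span $U^j$ of the monomials with exponents in $\Sigma_j$, and to the span $\widetilde U^j$ of those with exponents in $\Sigma_j+P$. By $\cO$-linearity, $P\cdot U^j_\gamma\subset\widetilde U^j_\gamma$. Hence
\[
\sum_\gamma\dim U^j_\gamma=\#\Sigma_j,\qquad
\sum_\gamma\dim(P\cdot U^j_\gamma)\le\#(\Sigma_j+P).
\]
Each nonzero $U^j_\gamma$ lies in the image of $R$. Lift it isomorphically to a subspace of $R$ and give it the weight $b_j$.
\end{proof}

\subsection{Admissible pairs}
Given a system and a valuation $v$, put
\[
S^*(v)=\sum_ic_i\max\sum_fv(f),\qquad
S(v)=\sum_ic_i\max\sum_f\min\big\{v(f),\tfrac12v(I_{Y_i})\big\}.
\]
Here $f$ runs through a basis of $U_i$, and the maxima are over all bases. Clearly $S\le S^*$. The minimum in $S$ is the value of $v$ on $\big((f^2)+I_{Y_i}\big)^{1/2}$; we call it the \emph{truncated} value of $f$.

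The values, and likewise the truncated values, define a filtration of $U_i$ by subspaces. The corresponding maximum is attained on every basis \emph{adapted} to the filtration, that is, containing a basis of each of its members. Any two filtrations of a finite-dimensional space have a common adapted basis.

A system $\cN$ and a subvariety $Z\subset T$ form an \emph{admissible pair} if:
\begin{enumerate}
\item $\cN$ is tame, and $Z\subset Y_i$ for all $i$;
\item $S(v)\le A(v)$ for every $v$ whose centre meets $Z$;
\item each of $Z,Y_1,Y_2,\dots$ is either $T$ or the centre of a valuation with $S(v)=A(v)$.
\end{enumerate}

\begin{Lemma}\label{untruncate}
For an admissible pair, $S^*(v)\le A(v)$ for every $v$ whose centre meets $Z$.
\end{Lemma}

\begin{proof}
Let $S_j$ be defined like $S$, but without truncation in the first $j$ blocks. Assume that (2) holds for $S_{j-1}$; we prove it for $S_j$. If $Y_j=T$ the two functions agree. Otherwise (3) gives a valuation $v_j$ with centre $Y_j$ and $S_{j-1}(v_j)\ge A(v_j)$.

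Let the centre of $v$ contain a point $y\in Z$. For $i\ne j$ choose a basis of $U_i$ which attains the maxima in both $S_{j-1}(v)$ and $S_{j-1}(v_j)$. For $U_j$ choose a basis which attains the maximum in $S_j(v)$. Form the product, over all the chosen basis elements, of the factors $(f)^{c_i}$ for $i<j$ and $((f^2)+I_{Y_i})^{c_i/2}$ for $i\ge j$. By assumption it is lc at $y$.

Since $U_j\cap I_{Y_j}=0$, we have $v_j(f)=0$ for nonzero $f\in U_j$. So the factors with $i\ne j$ already have total value at least $A(v_j)$ at $v_j$.

Apply (A) to one factor of the $j$th block. It can be replaced by $(f^2)^{c_j/2-t}I_{Y_j}^t$, for some $t\ge0$, with the product remaining lc at $y$. As $y\in Y_j$ and $v_j(I_{Y_j})>0$, we must have $t=0$. Do this for each factor of the block in turn. Evaluating $v$ on the resulting product gives $S_j(v)\le A(v)$.
\end{proof}

The next lemma bounds the mass of the whole system, and not just that of the blocks with $Y_i=Z$. This is why no loss accumulates as the dimension of $Z$ goes down.

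\begin{Lemma}\label{mass}
If $m$ is large, every admissible pair with $\dim Z\ge1$ has mass $\mu<1/m$.
\end{Lemma}

\begin{proof}
Let $k=\dim Z$. Suppose first that $Z\ne T$, and let $v=\operatorname{ord}_E$ have centre $Z$ and $S(v)=A(v)$. By Lemma \ref{untruncate}, $S^*(v)=S(v)$. Evaluating both sides on bases adapted to $v$, we see that no value is truncated. Thus
\begin{equation}\label{below}
v(f)\le\tfrac12v(I_{Y_i}),\quad\text{and so}\quad v(f)<v(I_{Y_i}),\qquad\text{for }0\ne f\in U_i.
\end{equation}
Replace $T'$ by an affine open set meeting $E$, on which $E$ has an equation $\tau_0$, $K_{T'/T}=(A(v)-1)E$, and $E$ maps smoothly to the smooth locus of $Z$.

For an integer $0\le a<v(I_{Y_i})$ let
\[
G_{i,a}=\{(f/\tau_0^a)|_E:\ f\in U_i,\ v(f)\ge a\}\subset\CC[E],
\]
and let $r_{i,a}$ be the dimension of its span over $\CC(Z)$. By \eqref{below}, $\sum_a\dim G_{i,a}=\dim U_i$.

The map $f\mapsto(f/\tau_0^a)|_E$ is $\cO$-linear on the ideal $\{v\ge a\}$. Its kernel is $\{v\ge a+1\}$, which contains $I_{Y_i}$. Take $P$ from Lemma \ref{monomials} and filter $P\cdot U_i$ by the images of these ideals. The $a$th graded piece contains $\chi^uG_{i,a}$ for all $u\in P$. These $\chi^u$ are linearly independent elements of $\CC(Z)$, so the piece has dimension at least $r_{i,a}\,\#P$. From \eqref{tame} we conclude that
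\begin{equation}\label{rank}
\sum_{i,a}c_ir_{i,a}\le(\ell'm)^{-k}\mu.
\end{equation}

Choose in each $G_{i,a}$ a basis of its $\CC(Z)$-span. Choose a point $y$ in the image of $E$ at which the coefficients of all elements of all the $G_{i,a}$ in these bases are regular. Let $\tau_1,\dots,\tau_k\in\cO$ restrict to local parameters of $Z$ at $y$. Then $\tau_0,\dots,\tau_k$ are regular parameters of $T'$ at the generic point of a component of the fibre of $E$ over $y$.

For an integer $b\ge1$, let $w$ be the monomial valuation with weights $(b,1,\dots,1)$ in these parameters. It is the valuation of a weighted blow-up, its centre is $y$, and
\[
A(w)=bA(v)+k.
\]
Let $1\le j\le b$. Vanishing of all the coefficients to order at least $j$ at $y$ imposes at most $r_{i,a}\binom{j+k-1}k$ linear conditions on $G_{i,a}$. If the image of $f$ satisfies these conditions, then locally $f/\tau_0^a\in(\tau_0)+(\tau_1,\dots,\tau_k)^j$, and so $w(f)\ge ba+j$.

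Take bases of the $G_{i,a}$ adapted to this order of vanishing and lift them to a basis of $U_i$. Summing over $j$ and using \eqref{rank}, we obtain
\[
S^*(w)\ge bS^*(v)+\mu\Big(b-\binom{b+k}{k+1}(\ell'm)^{-k}\Big).
\]
Since $S^*(w)\le A(w)$ and $S^*(v)=A(v)$, it follows that
\begin{equation}\label{massineq}
\mu\Big(b-\binom{b+k}{k+1}(\ell'm)^{-k}\Big)\le k.
\end{equation}
If $Z=T$, the same argument gives \eqref{massineq}. In that case we put $S^*(v)=A(v)=0$, $E=T$ and $G_{i,0}=U_i$, and we let $w$ be the order of vanishing at $y$.

Finally take $b=\lfloor(k!)^{1/k}\ell'm\rfloor$. As $m\to\infty$, the bracket in \eqref{massineq} is asymptotic to $bk/(k+1)$. Since $(k+1)^k\le e^kk!$,
\[
m\mu\le(1+o(1))\frac{k+1}{(k!)^{1/k}\ell'}\le(1+o(1))\frac e{\ell'}<1.
\]
The error term depends only on $m$, $\ell'$ and $k\le\dim V$.
\end{proof}

\subsection{Proof of Theorem \ref{covering}}
Fix $m$ so large that the lemmas apply and $mK$ contains a basis of $\Lambda$.

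\smallskip
\emph{Cutting down to a point.} The empty system and $Z=T$ form an admissible pair. Let $(\cN,Z)$ be any admissible pair with $\dim Z\ge1$, and consider the real numbers $\delta\ge0$ for which $\cN+\delta\cM_Z$ satisfies condition (2).

A choice of bases in all blocks gives products $\fA$ for $\cN$ and $\fB$ for $\cM_Z$, with factors $((f^2)+I_{Y_i})^{c_i/2}$. Condition (2) says that every such $\fA\cdot\fB^\delta$ is lc at every point of $Z$. By (B), this amounts to finitely many inequalities
\[
v(\fA)+\delta\,v(\fB)\le A(v)
\]
with rational coefficients, where the centre of $v$ meets $Z$. They hold for $\delta=0$. For each rational solution $\delta$, the pair $(\cN+\delta\cM_Z,Z)$ is admissible; condition (3) persists because $S$ has only increased. So this pair has mass less than $1/m$.

Hence there is a largest solution $\delta^*$. It is rational, and it gives equality in an inequality with $v(\fB)>0$. For this $v$ we have $v(I_Z)>0$, and $v(f)>0$ for some $f\notin I_Z$. So the centre $Z'$ of $v$ is a proper subvariety of $Z$. The pair $(\cN+\delta^*\cM_Z,Z')$ is admissible and has mass less than $1/m$.

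After finitely many steps we reach an admissible pair with $Z=\{y\}$ and $\mu<1/m$. Let $v$ have centre $y$ and $S(v)=A(v)$. Choose bases adapted to $v$, and put $D=\sum_ic_i\sum_f\operatorname{div}f$. By Lemma \ref{untruncate}, $D$ is lc at $y$ and $v(D)=A(v)$.

\smallskip
\emph{Producing a lattice point.} We use the dictionary between polytopes and toric divisors \cite[\S3.4]{F}. Let $\Pi$ be the convex hull of $\Lambda\cap mK$. Let $X\supset T$ be a smooth projective toric variety whose fan refines the normal fan of $\Pi$. The polytope $\Pi$ defines a nef and big invariant divisor $L$ with $H^0(X,L)=R$.

For $\xi\in\Lambda\otimes\Q$, let $G\sim_\Q\frac1mL$ be the invariant $\Q$-divisor defined by $\xi+\frac1m\Pi$. The divisor $-K_X$ is the sum of the invariant prime divisors, so $H^0(X,K_X+\lceil G\rceil)$ is spanned by the $\chi^u$ with $u\in\Lambda$ interior to $\xi+\frac1m\Pi$.

Viewing each $f$ as a section of $L$ extends $D$ to an effective divisor $\overline D\sim_\Q\mu L$. Let $\fb$ be the base ideal of the space of sections of $L$ vanishing at $y$. On $T$ it is the maximal ideal of $y$. For small rational $\eta>0$, consider the product of $\fb^{\eta A(v)}$ with the effective $\Q$-divisor
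\[
(\lceil G\rceil-G)+(1-\eta)\overline D.
\]
This product is klt on a punctured neighbourhood of $y$, and $v$ shows that it is not klt at $y$. The divisor $\big(\frac1m-(1-\eta)\mu-\eta A(v)\big)L$ is nef and big. So (C), with $H=\lceil G\rceil$, shows that $\xi+K$ contains a point of $\Lambda$.

The closed set $\Lambda+K$ therefore contains $\Lambda\otimes\Q$, and so it equals $V$. \qed

\section{Distances in integral lattices}\label{dist}

Let $M\subset\R^d$ be an integral lattice of rank $d\ge8$, and put $\Delta=[M^*:M]$. For a nonempty finite set $X\subset M$ and $\operatorname{Re}t>0$, let
\begin{equation}\label{G}
G(t)=\frac{t^{-d/2}}{\#X}\sum_{u,u'\in X}e^{-\pi|u-u'|^2/t}
=\int_{\R^d}e^{-\pi t|\xi|^2}\,d\mu(\xi),
\end{equation}
where $d\mu(\xi)=(\#X)^{-1}\big|\sum_{u\in X}e^{2\pi i\langle u,\xi\rangle}\big|^2d\xi$. For real $t$, this measures the density of $X$ at scale $\sqrt t$. It is decreasing in real $t$, and in general $|G(t)|\le G(\operatorname{Re}t)$.

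\begin{Prop}\label{distance}
Let $m$ be an even integer with $\beta:=2\pi m/d\ge54$. Suppose that $|u-u'|^2$ is even and different from $m$ for all $u,u'\in X$. Then
\[
G(2\beta)\ll\beta\sqrt\Delta\,e^{-d/20}.
\]
\end{Prop}

\begin{proof}
\emph{Upper bounds for $G$.} Put $\Theta_M(t)=\sum_{u\in M}e^{-\pi t|u|^2}$. By \cite{RS2}, an integral lattice of rank $d$ has at most $2\binom{d+2j-2}{2j-1}$ vectors of squared length $j$. With $\eta=e^{-3\pi/2}$, it follows that
\[
\Theta_M(3)\le\sum_{j\ge0}\binom{d+j-1}j\eta^j=(1-\eta)^{-d}\le e^{d/100}.
\]
By Poisson summation, $G(t)\le t^{-d/2}\Theta_M(1/t)=\Delta^{-1/2}\Theta_{M^*}(t)$, and each coset of $M$ contributes at most $\Theta_M(t)$ to $\Theta_{M^*}(t)$. Hence
\begin{equation}\label{Gbounds}
G(t)\le\sqrt\Delta\,e^{d/100}\quad(t\ge3),\qquad
G(t)\le t^{-d/2}e^{d/100}\quad(t\le\tfrac13).
\end{equation}

\emph{Detecting the distance.} Put $\omega(\theta)=e^{id\theta/2}(1+i\theta)^{-d/2}$. For a nonzero even integer $j$, the integral of $e^{\pi ij\theta/\beta}$ over $[-\beta/2,\beta/2]$ is zero. So the hypothesis and \eqref{G} give
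\begin{equation}\label{zero}
\int_{-\beta/2}^{\beta/2}\omega(\theta)\,G\Big(\frac\beta{1+i\theta}\Big)\,d\theta=0.
\end{equation}
For $1\le|\theta|\le\beta/2$, put $t=\beta/(1+\theta^2)$. Then $2/\beta\le t\le\beta/2$, and the integrand has modulus at most $(t/\beta)^{d/4}G(t)$. By \eqref{Gbounds} and monotonicity, this is at most $\sqrt\Delta\,e^{d/100}$ times
\[
(t/\beta)^{d/4}\ \text{ if }t\ge3,\qquad
(27/\beta)^{d/4}\ \text{ if }\tfrac13\le t\le3,\qquad
(t\beta)^{-d/4}\ \text{ if }t\le\tfrac13 .
\]
Each of these is at most $2^{-d/4}$.

Write $r=\pi\beta|\xi|^2$, and introduce the real function
\[
k(r)=\int_{-1}^1\omega(\theta)e^{-r/(1+i\theta)}\,d\theta.
\]
It satisfies $|k(r)|\le2e^{-r/2}$. From \eqref{zero} we have obtained
\begin{equation}\label{central}
\Big|\int k(r)\,d\mu\Big|\le\beta\sqrt\Delta\,2^{-d/4}e^{d/100}.
\end{equation}

\emph{The kernel is almost positive.} Let $\nu=d/2-1$, let $J_\nu$ be the Bessel function, and put $\Phi(x)=\Gamma(\nu+1)(2/x)^\nu J_\nu(x)$. The Schl\"afli--Sonine integral \cite[\S6.2]{W} gives
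\[
\int_\R\omega(\theta)e^{-r/(1+i\theta)}\,d\theta=h\,\Phi(\sqrt{2dr}),\qquad
h=\frac{2\pi e^{-d/2}(d/2)^\nu}{\Gamma(\nu+1)}\asymp d^{-1/2}.
\]
The range $|\theta|>1$ contributes $O(2^{-d/4})$, uniformly in $r\ge0$.

We use the following classical facts \cite[\S13.42 and Chapter XV]{W}. First, $|J_\nu(x)|\le1$ for $x\ge0$. Second, $\Phi(x)=\prod_l(1-x^2/j_l^2)$, where the positive zeros $j_l$ all exceed $\nu$ and $\sum_lj_l^{-2}=1/(2d)$.

Let $x=\sqrt{2dr}$. If $x^2\le\nu^2/2$, the product formula gives $\Phi(x)\ge e^{-x^2/d}=e^{-2r}$. If $x^2>\nu^2/2$, then $e^{-2r}\ll e^{-d/8}$. Moreover $\Phi(x)\ge0$ for $x\le\nu$, while for $x>\nu$
\[
|\Phi(x)|\le\Gamma(\nu+1)(2/\nu)^\nu\ll\sqrt d\,(2/e)^{d/2}\ll e^{-d/8}.
\]
Therefore, for all $r\ge0$,
\[
\max\Big\{0,\ e^{-2r}-\frac{k(r)}h\Big\}
\ll\min\big\{e^{-d/8},\sqrt d\,e^{-r/2}\big\}
\le d^{1/4}e^{-d/16}e^{-r/4}.
\]
Integrating against $\mu$ and using \eqref{central}, we get
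\[
G(2\beta)\ll\sqrt d\,\beta\sqrt\Delta\,2^{-d/4}e^{d/100}+d^{1/4}e^{-d/16}\,G(\beta/4).
\]
The proposition follows from \eqref{Gbounds}, because $\frac1{16}-\frac1{100}>\frac1{20}$.
\end{proof}

\section{Proofs of Theorems \ref{uniform} and \ref{lower}}\label{proofs}

\subsection{The Dirichlet theorem}
In this subsection $d=n+1$ and $s=10^6$.

\begin{Prop}\label{cone}
If $d$ exceeds an absolute constant and $\Lambda=\Lambda_{\alpha,\lambda}$ is fine, then $\Lambda$ contains an isotropic vector $(\x,y,z)$ with
\[
\|\x\|\le2s+10,\qquad |y-20s|\le12.
\]
\end{Prop}

\begin{proof}
Let $K=V_\alpha\cap[-5,5]^{d+2}$. By Corollary \ref{cube}, $K$ contains a measurable fundamental domain for $\Lambda$, and this domain has volume $1$. Put $z_{\x}=(|\x|^2-12sd)/(20s)$ and
\[
\Omega=\big\{(\x,y,z)\in V_\alpha:\ \|\x\|\le s,\ |y-10s|\le\tfrac12,\ |z-z_{\x}|\le\tfrac12\big\}.
\]
Central hyperplane sections of a unit cube have volume at least $1$ \cite{Hen}, so $\vol\Omega\ge(2s)^n$. The translates of the fundamental domain by points of $X_0=\Lambda\cap(\Omega+K)$ cover $\Omega$. Hence $\#X_0\ge(2s)^n$.

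On $\Omega$ we have $|z_{\x}|\le sd/20$. So every $u\in X_0$ satisfies $|u|\ll d$ and, for large $d$,
\begin{equation}\label{Qrange}
|Q(u)-12sd|\le(10s+25)d+\tfrac35sd+120s+72\le11sd.
\end{equation}

Next we pass to a positive definite lattice. Choose $u_*\in\Lambda$ in $(0,d,d)+K$. Then $|u_*|\ll d$, and $Q(u_*)\le25d-2(d-5)^2<0$ for large $d$. Therefore
\[
M=\{u\in\Lambda:\ B(u,u_*)=0\},
\]
with the form $Q$, is a positive definite integral lattice of rank $d$. Since $\Lambda$ is unimodular, the discriminant of $M$ satisfies $\Delta\le|Q(u_*)|\ll d^2$.

The pair of integers $(Q(u),B(u,u_*))$ takes $O(d^3)$ values on $X_0$. So it is constant on a subset $X$ with $\#X\gg(2s)^nd^{-3}$. This subset lies in a coset of $M$. Let $a$ be the value of $Q$ on it; by \eqref{Qrange}, $sd\le a\le23sd$.

For $u,u'\in X$, the number $Q(u-u')=2a-2B(u,u')$ is even. If it equals $4a$ for some pair, then $Q(u+u')=0$ and $u+u'$ is the required vector.

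Suppose there is no such pair. Apply Proposition \ref{distance} to a translate of $X$, with $m=4a$. Here $8\pi s\le\beta\le184\pi s$. With $t=2\beta$ we get
\begin{equation}\label{up}
G(t)\ll d\,e^{-d/20}\le d\,(0.952)^d.
\end{equation}

We now bound $G(t)$ from below. The set $X$ lies in a coordinate box in $\R^{d+2}$ with $d$ sides of length $2s+10$ and two sides of length $O(d)$. Move each face outwards by $\sqrt t<34100$. The enlarged box has volume $O\big(d^2(2.07s)^d\big)$.

Let $\gamma$ be the centred Gaussian density on $\R^{d+2}$ with covariance $\frac t{4\pi}\mathrm{Id}$. For $u\in X$, the integral of $\gamma(\cdot-u)$ over the enlarged box is at least $(1-2e^{-2\pi})^{d+2}\ge0.996^{d+2}$. By the Cauchy--Schwarz inequality,
\[
t^{-(d+2)/2}\sum_{u,u'\in X}e^{-\pi|u-u'|^2/t}
=\int_{\R^{d+2}}\Big(\sum_{u\in X}\gamma(\cdot-u)\Big)^2
\gg\frac{(\#X)^2\,0.992^d}{d^2(2.07s)^d}.
\]
The squared distances in $G(t)$ are $Q(u-u')\le|u-u'|^2$. Hence
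\[
G(t)\gg d^{-5}(0.992/1.035)^d\ge d^{-5}(0.958)^d,
\]
which contradicts \eqref{up} for large $d$.
\end{proof}

When $N$ is small compared with $d$, the term $(z/\lambda)\alpha$ in \eqref{back} is no longer negligible. In that range we construct the approximation directly.

\begin{Lemma}\label{small}
If $d$ exceeds an absolute constant, then for every $\alpha\in S^n$ and every integer $1\le q\le s^2d$ there is $\p\in\Z^d$ with $|\p|=q$ and $\|q\alpha-\p\|\le2s+4$.
\end{Lemma}

\begin{proof}
We may assume that all $\alpha_i\ge0$. Call $q^2-|\p|^2$ the deficit of $\p$. Start from $p_i=\lfloor q\alpha_i\rfloor$ and raise the coordinates by $1$ in turn, stopping just before the deficit would become negative. No coordinate is raised twice, and the deficit is now at most $2q$.

Let $I$ index the $\lceil d/2\rceil$ smallest coordinates. Each of them is at most $q\sqrt{2/d}\ll\sqrt d$. Raise these coordinates cyclically, with the same stopping rule. After $j$ full rounds the deficit has dropped by at least $j^2d/2$, so at most $2s$ rounds are completed. When we stop, the deficit and the coordinates in $I$ are $O(\sqrt d)$.

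If the deficit is odd, lower one coordinate $p_i$, $i\in I$, by $1$. This changes the deficit by $2p_i-1\ge-1$. In either case the deficit is now $2h$, with $0\le h\ll\sqrt d$.

The coordinates in $I$ take $O(\sqrt d)$ values. So for large $d$ they include $h$ disjoint pairs of equal numbers. Replacing each such pair $(b,b)$ by $(b+1,b-1)$ brings the deficit to zero. Each $p_i$ then differs from $q\alpha_i$ by at most $1+(2s+1)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $d$ be large enough for Proposition \ref{cone} and Lemma \ref{small}. We show that $C=3s$ works. It is enough, though not necessary, to find $\pq\in S^n$ with
\begin{equation}\label{goal}
N/2\le q\le N,\qquad \|q\alpha-\p\|\le2s+13,
\end{equation}
because $\sqrt2\,(2s+13)<3s$.

If $N\le s^2d$, Lemma \ref{small} with $q=\lfloor N\rfloor$ gives \eqref{goal}. So let $N>s^2d$, and put $\lambda=N/(25s)$.

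Suppose that $\Lambda_{\alpha,\lambda}$ has an isotropic vector of length less than $1$. Choose its sign so that $q>0$. By \eqref{back} and \eqref{euclid},
\[
q\le\lambda+\frac1{2\lambda}\le N,\qquad \Big|\alpha-\pq\Big|^2<\frac{50s}{qN},
\]
which is stronger than required.

Otherwise the lattice is fine by Lemma \ref{fine}, and we take the vector given by Proposition \ref{cone}. It satisfies $0.79N\le\lambda y\le0.81N$. Also $0\le z=|\x|^2/(2y)\le sd/9$, so $z/\lambda<3$. Now \eqref{back} gives \eqref{goal}.

An effectively bounded number of dimensions remains. For these we use \eqref{gaudron}, taking $q=1$ when $N<(2\gamma_{n+1})^{(n+1)/2}$, and enlarge $C$ accordingly.
\end{proof}

\subsection{Badly approximable points and optimality}
The proof combines the polynomial bound for sets with few inner products (compare \cite{DGS}) with a dyadic construction in the manner of Peres and Schlag \cite{PS}. Here rational points are written in lowest terms.

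\begin{proof}[Proof of Theorem \ref{lower}]
Identify a cap of $S^n$ with the ball $|\xi|\le\frac12$ in $\R^n$, by the $\sqrt2$-Lipschitz map $\xi\mapsto(\xi,\sqrt{1-|\xi|^2})$. The cube of \emph{level} $k$ and \emph{index} $\mathbf j\in\Z^n$ is $2^{-k}(\mathbf j+[0,1)^n)$. Let $\mathcal R_k$ be the set of rational points of the cap with $q\le2^{k-24}$.

Two distinct points of $\mathcal R_k$ in one cube of level $k-24$ satisfy
\[
qq'-\langle\p,\p'\rangle=\frac{qq'}2\Big|\pq-\frac{\p'}{q'}\Big|^2\in\{1,\dots,n\}.
\]
To each point $\pq$ of $\mathcal R_k$ in the cube attach the polynomial $\prod_{j=1}^n(qq'-\langle\p,\p'\rangle-j)$ in the variables $(\p',q')$. It vanishes at the other points and not at $(\p,q)$, so these polynomials are linearly independent. The cube therefore contains at most $\binom{2n+2}n\le16^n$ points of $\mathcal R_k$.

Call two cubes of the same level \emph{neighbours} if their indices are at $\ell^1$ distance at most $2n$. A cube has at most $2^n\binom{3n}n\le16^n$ neighbours, itself included. Parents of neighbours are neighbours.

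Start with one cube, of level $k_0$, inside $|\xi|\le\frac14$, and subdivide repeatedly. At each level $k>k_0+24$, discard the neighbours of all cubes containing a point of $\mathcal R_k$. This removes at most $16^{3n}$ descendants of any cube of level $k-24$. So the number $N_k$ of surviving cubes of level $k$ satisfies
\[
N_k\ge2^nN_{k-1}-2^{12n}N_{k-24}\qquad(k>k_0+24),
\]
while $N_k=2^nN_{k-1}$ at the earlier levels. Since $2^{12}(2/3)^{23}<\frac12$ and $2^n-2^{-n}\ge(3/2)^n$, induction gives $N_k\ge(3/2)^nN_{k-1}$ for all $k>k_0$. Hence there is an infinite nested sequence of surviving cubes. Let $\alpha\in S^n$ correspond to the common point of their closures.

For $k>k_0+24$, every point of $\mathcal R_k$ is at $\ell^1$ distance at least $(n+1)2^{-k}$ from $\alpha$. In particular $\alpha$ is not rational. For a rational point of the cap with $q$ large, choose $k$ with $2^{k-25}<q\le2^{k-24}$; this gives the stated inequality. Points outside the cap are at distance at least $\frac14$ from $\alpha$, so they too satisfy it when $q$ is large.
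\end{proof}

\subsection{Further remarks}
The standard basis of $\R^{n+1}$ played a special role only in Lemma \ref{small}. Hence Theorem \ref{main}, and Theorem \ref{uniform} for $N>10^{12}(n+1)$, hold with the same $C$ for the supremum norm in any orthonormal basis.

The results above settle the order of the optimal constants, but not their values. The numbers $3\cdot10^6$ and $2^{-25}$ have not been optimized, and the constant which our proof gives for all $n$ simultaneously is far larger than $3\cdot10^6$. We do not know whether the optimal constant in Theorem \ref{main} for $S^n$ has a limit as $n\to\infty$.

\end{document}
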